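\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\p}{\partial}
\newcommand{\ric}{\mathrm{Ric}}

\begin{document}

\begin{center}
{\Large\bf PARABOLIC REDUCTIONS OF 11D SUPERGRAVITY:\\[4pt]
A SHORT PROOF BY PROLONGATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Fei, Guo, and Phong on the dimensionally reduced flow of $11D$ supergravity. The flow is placed in a class of coupled Ricci flows which is stable when the curvature and the first derivatives of the fields are adjoined as new unknowns. One gradient estimate then bounds the derivatives of every order, and no evolution equation for higher derivatives has to be computed. Two misprints and an exceptional case in the original statement are also corrected.
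\end{abstract}

\section{Introduction}

The bosonic fields of $11D$ supergravity \cite{CJS} are a metric $G$ and a closed $4$-form $F$ on a manifold $M^{11}$. In order to study the field equations by parabolic methods, Fei, Guo, and Phong \cite{FGP} introduced the flow
\begin{align}
\p_tF&=-\Box_GF-\frac{\sigma}{2}\,d\star_G(F\wedge F),\label{F}\\
\p_tG&=-2\ric(G)+F^2-\frac13|F|^2G,\label{G}
\end{align}
for which every solution of the theory is stationary (see also the survey \cite{Ph}). Here $\sigma=1$ in Lorentzian signature and $\sigma=-1$ in Riemannian signature. The remaining conventions are in Appendix A.

In Lorentzian signature the flow is not parabolic, and they reduced it to a Riemannian manifold $M=M^{10-p}$, $0\le p\le 10$, by the ansatz
\begin{equation}\label{ansatz}
M^{11}=M^{1,p}\times M,\qquad G=e^f\tilde g+g,\qquad F=\nu\wedge\beta+\Psi .
\end{equation}
The metric $\tilde g$ on $M^{1,p}$ is fixed, is Lorentzian or Riemannian according to $\sigma$, has volume form $\nu$, and satisfies $\ric(\tilde g)=\tilde\lambda\tilde g$. The unknowns live on $M$: a Riemannian metric $g$, a function $f$, a $(3-p)$-form $\beta$ (zero for $p\ge4$), and a $4$-form $\Psi$. As in \cite{FGP}, $M$ is compact and oriented throughout. Operators without a subscript refer to $g$, and we put
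\[
a=\frac{p+1}{2}.
\]
Our purpose is to give a short proof of their main theorem.

\begin{theorem}\label{main}
Let $(g,f,\beta,\Psi)$ evolve on $M$, from smooth data with $d\beta_0=0$ and $d\Psi_0=0$, by
\begin{align}
\p_tg&=-2\ric+2a\nabla^2f+a\,df\otimes df-\sigma e^{-2af}\beta^2+\Psi^2\nonumber\\
&\qquad-\frac13\big(|\Psi|^2-\sigma e^{-2af}|\beta|^2\big)g,\label{g}\\
\p_tf&=\Delta f+a|\nabla f|^2-\frac23\sigma e^{-2af}|\beta|^2-\frac13|\Psi|^2-2\tilde\lambda e^{-f},\label{f}\\
\p_t\beta&=-\Box\beta+d\Big(-a\,\iota_{\nabla f}\beta+(-1)^p\frac{\sigma}{2}e^{af}\star(\Psi\wedge\Psi)\Big),\label{beta}\\
\p_t\Psi&=-\Box\Psi+d\Big(a\,\iota_{\nabla f}\Psi+e^{-af}\star(\beta\wedge\Psi)\Big).\label{psi}
\end{align}

{\rm (a)} We have $d\beta=0$ and $d\Psi=0$ at all times. If $p\ge1$, the pair $(G,F)$ in \eqref{ansatz} solves \eqref{F}--\eqref{G}. If $p=0$, it does so exactly when $\langle\beta,\iota_X\Psi\rangle=0$ for all $X\in TM$ at all times.

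{\rm (b)} The system is weakly parabolic. It has a smooth solution on an interval $[0,T_0)$, where $T_0>0$ is determined by the initial data.

{\rm (c)} If the maximal time of existence $T$ is finite, then
\[
\limsup_{t\to T^-}\,\sup_M\big(|Rm|+|f|+|\beta|+|\Psi|\big)=\infty .
\]
\end{theorem}

This is Theorem 1 of \cite{FGP}, with one exponent and one sign corrected in the equations, and with a condition added in (a) when $p=0$. Part (a) is false without these changes; see Appendix B. Our proofs of closedness, of (b), and of (c) hold for every $p$, and apply verbatim to the equations as printed in \cite{FGP} as well.

The same argument gives their theorem on the unreduced Euclidean flow.

\begin{theorem}\label{euclid}
Let $\sigma=-1$, let $M^{11}$ be compact and oriented, and start \eqref{F}--\eqref{G} from any Riemannian metric and closed $4$-form. Then a smooth solution exists for a short time, $F$ stays closed, and $\limsup_{t\to T^-}\sup_{M^{11}}(|Rm|+|F|)=\infty$ if the maximal time $T$ is finite.
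\end{theorem}

The difficulty in Theorem \ref{main} lies in (c). In \cite[\S4]{FGP} it takes sixteen lemmas and an induction, which follow the derivatives of $Rm,f,\beta,\Psi$ separately at the first, the second, and the general order. We consider instead all systems
\[
\p_tg=-2\ric+(\text{a function of }u),\qquad
(\p_t-\Delta)u=(\text{affine in }\nabla u\text{ and }Rm),
\]
where $u$ is any list of tensors and the coefficients are any smooth functions of $u$. If $(g,u)$ solves such a system, then $g$ and $u'=(u,\nabla u,Rm)$ solve another one (Lemma \ref{prolong}). If $u$ and $Rm$ are bounded, then so is $u'$ (Lemma \ref{gradient}). Hence $u',u'',\dots$ are all bounded. The only analytic tool in these estimates is the scalar maximum principle. We do not track the rates $t^{-m/2}$ near $t=0$ that appear in the auxiliary estimates of \cite{FGP}, since the theorems do not involve them.

\medskip
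Several ingredients are borrowed. The test function in Lemma \ref{gradient} is of the type introduced by Shi \cite{Sh} and used in \cite{FGP,Ch}. The passage to the limit $t\to T$ is Hamilton's \cite{H}, and (b) rests on DeTurck's trick \cite{D}. The change of gauge in \S4.2, and the idea of estimating $|\nabla f|^2+|\beta|^2+|\Psi|^2$ as a whole, come from \cite{FGP}, and \S2 is a condensed form of their computation.

Derivative estimates for other coupled Ricci flows are in \cite{L,M,Li1,LW,FFLMS}, and estimating $Rm$ together with $\nabla u$ is customary there. Closest to our setting is G.~Chen's class of ``reasonable'' flows of $G_2$-structures \cite{Ch}. His estimates assume a bound on the derivative of the torsion, and use an evolution inequality at each order. For the Euclidean flow, Y.~Li \cite{Li2} has obtained a different criterion, in terms of $\ric$, $F$, and $\nabla F$. Prolongation is itself a classical device, and has been applied to uniqueness questions for geometric flows \cite{K}. What we have not seen elsewhere is the use of a class of coupled Ricci flows stable under prolongation, so that the first derivative estimate contains all the others.

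\section{Dimensional Reduction}

In this section we prove part (a) of Theorem \ref{main}. From now on $H=\p_t-\Delta$.

\subsection{The equation for the $4$-form}

Let $\eta$ be $d\beta$ or $d\Psi$. Applying $d$ to \eqref{beta} and \eqref{psi} gives $\p_t\eta=-\Box\eta$. By the Weitzenb\"ock formula, $H|\eta|^2\le C|\eta|^2$ on each compact time interval, so $\eta=0$ by the maximum principle. The rest of the section is a local computation.

Orient $M^{11}$ by $\nu\wedge dvol_g$. Since $\langle\nu,\nu\rangle_G=-\sigma e^{-2af}$, any $k$-form $\eta$ on $M$ satisfies
\begin{gather*}
\star_G\eta=(-1)^{k(p+1)}\nu\wedge e^{af}\star\eta,\qquad
\star_G(\nu\wedge\eta)=-\sigma e^{-af}\star\eta,\\
d(\nu\wedge\eta)=(-1)^{p+1}\nu\wedge d\eta .
\end{gather*}
Now $d_G^\dagger F=-\sigma\star_Gd\star_GF$, while $d^\dagger=(-1)^{p+1}\star d\,\star$ on $M$ in the degrees $3-p$ and $4$. As $\star\beta$ has degree $7$, we obtain
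\begin{align*}
d_G^\dagger F&=\nu\wedge e^{af}\star d(e^{-af}\star\beta)+(-1)^{p+1}e^{-af}\star d(e^{af}\star\Psi)\\
&=(-1)^{p+1}\nu\wedge(d^\dagger\beta+a\,\iota_{\nabla f}\beta)+d^\dagger\Psi-a\,\iota_{\nabla f}\Psi,\\
-\frac\sigma2\star_G(F\wedge F)&=-\frac\sigma2\,\nu\wedge e^{af}\star(\Psi\wedge\Psi)+e^{-af}\star(\beta\wedge\Psi).
\end{align*}
Subtract the first identity from the second and apply $d$. Because $F,\beta,\Psi$ are closed, the result says that the right-hand side of \eqref{F} is $\nu\wedge\p_t\beta+\p_t\Psi$, with $\p_t\beta$ and $\p_t\Psi$ given by \eqref{beta} and \eqref{psi}. Thus \eqref{F} holds.

\subsection{The equation for the metric}

The Ricci tensor of the warped product $G$ has no mixed block (see \cite[Ch.~7]{ON}), and equals
\[
\ric(G)=\Big(\tilde\lambda-\frac12e^f(\Delta f+a|\nabla f|^2)\Big)\tilde g+\Big(\ric-a\nabla^2f-\frac a2\,df\otimes df\Big).
\]
Forms of different degrees along $M^{1,p}$ are orthogonal. Hence $|F|^2=|\Psi|^2-\sigma e^{-2af}|\beta|^2$, and the two diagonal blocks of $F^2$ are
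\[
-\sigma e^{-2af}|\beta|^2\,e^f\tilde g\qquad\text{and}\qquad-\sigma e^{-2af}\beta^2+\Psi^2 .
\]
Since $\p_tG=(\p_tf)e^f\tilde g+\p_tg$, the diagonal blocks of \eqref{G} are precisely \eqref{f} and \eqref{g}. Its mixed block requires the vanishing, for $Y$ tangent to $M^{1,p}$ and $X$ tangent to $M$, of
\begin{equation}\label{mixed}
F^2(Y,X)=\big\langle\iota_Y\nu\wedge\beta,\ (-1)^{p+1}\nu\wedge\iota_X\beta+\iota_X\Psi\big\rangle_G .
\end{equation}
The three forms here have degrees $p$, $p+1$, and $0$ along $M^{1,p}$. So \eqref{mixed} is zero if $p\ge1$, and equals $\nu(Y)\langle\beta,\iota_X\Psi\rangle$ if $p=0$. This proves (a). \hfill$\Box$

\section{Estimates for a Class of Coupled Ricci Flows}

In this section $M$ is a compact oriented manifold of any dimension, and $g(t)$ is a smooth family of metrics for $0\le t<T<\infty$. ``Bounded'' means bounded on $M\times[0,T)$ in the norm of $g(t)$, and $C$ denotes constants independent of $(x,t)$.

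\subsection{Admissible pairs and their prolongations}

A \emph{field} is a finite list of smooth time-dependent covariant tensors on $M$. Given fields $u$ and $v$, we write $P_k(u;v)$ for any field whose components, in every oriented orthonormal frame, are fixed polynomials of degree at most $k$ in the components of $v$. The coefficients of these polynomials may be any everywhere defined smooth functions of the components of $u$. We write $P(u)$ when $v$ is absent. For example, $e^{-af}\star(\beta\wedge\Psi)$ and $|\Psi|^2g$ are both of the form $P(f,\beta,\Psi)$. Clearly
\begin{equation}\label{size}
|P_k(u;v)|\le C(1+|v|)^k\qquad\text{if $u$ is bounded.}
\end{equation}
The chain rule, applied in a frame which is parallel along a curve, gives
\begin{equation}\label{chain}
\nabla P(u)=P_1(u;\nabla u),\qquad
\nabla P_1(u;v)=P_1(u;\nabla v)+P_2\big(u;(v,\nabla u)\big).
\end{equation}

\begin{definition}
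The \emph{prolongation} of a field $u$ is the field $u'=(u,\nabla u,Rm)$. The pair $(g,u)$ is \emph{admissible} if
\begin{equation}\label{adm}
\p_tg=-2\ric+P(u),\qquad Hu=P_1(u;u').
\end{equation}
\end{definition}

\begin{lemma}\label{prolong}
If $(g,u)$ is admissible, then
\begin{equation}\label{key}
Hu'=P_1(u;\nabla u')+P_2(u;u').
\end{equation}
In particular, $(g,u')$ is admissible.
\end{lemma}

\begin{proof}
Write $h=\p_tg=-2\ric+S$ with $S=P(u)$. By \eqref{adm} and \eqref{chain}, each of
\begin{equation}\label{list}
u,\quad\nabla u,\quad Rm,\quad S,\quad\nabla S,\quad h,\quad Hu
\end{equation}
is of the form $P_1(u;u')$. The standard identities \eqref{comm} and \eqref{curv} give
\begin{align*}
H\nabla u&=\nabla(Hu)+u*\nabla h+u*\nabla Rm+Rm*\nabla u,\\
H\,Rm&=g*\nabla(\nabla S)+Rm*S+Rm*Rm .
\end{align*}
Every term on the right is either a product of two fields from \eqref{list}, or the derivative of one of them times a factor $P(u)$. Terms of the first kind are $P_2(u;u')$, and so is $Hu$. Terms of the second kind are $P_1(u;\nabla u')+P_2(u;u')$ by \eqref{chain}, because $\nabla u$ is part of $u'$. This proves \eqref{key}.

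Since $u$ is part of $u'$, we have $S=P(u')$. For the same reason, the right-hand side of \eqref{key} is affine in $\nabla u'$, with coefficients that are smooth functions of $u'$. As $\nabla u'$ is part of $u''$, this means that $Hu'=P_1(u';u'')$.
\end{proof}

\subsection{The gradient estimate}

Any field $w$ satisfies
\begin{equation}\label{norm}
H|w|^2\le-2|\nabla w|^2+2\langle w,Hw\rangle+C|w|^2,\qquad\text{provided that }\p_tg\ge-Cg .
\end{equation}
A lower bound on $\p_tg$ suffices because $w$ is covariant: each factor $g^{-1}$ in $|w|^2$ contributes $-\p_tg$ paired with a nonnegative symmetric tensor.

\begin{lemma}\label{gradient}
If $(g,u)$ is admissible and $u$ and $Rm$ are bounded, then $u'$ is bounded.
\end{lemma}

\begin{proof}
Choose $K\ge1$ with $|u|\le K$, and set $y=1+|u'|^2$. The hypotheses imply that $\p_tg$ is bounded and that $|\nabla u|^2\ge y-C$. By \eqref{size}, \eqref{adm}, and \eqref{key},
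\[
|Hu|\le Cy^{1/2},\qquad|Hu'|\le C(|\nabla u'|+y).
\]
So \eqref{norm} gives
\begin{align*}
H|u|^2&\le-2y+Cy^{1/2},\\
Hy&\le-2|\nabla u'|^2+Cy^{1/2}|\nabla u'|+Cy^{3/2}\le-|\nabla u'|^2+Cy^{3/2}.
\end{align*}
Moreover,
\[
2\big|\langle\nabla|u|^2,\nabla y\rangle\big|\le8Ky|\nabla u'|\le y^2+16K^2|\nabla u'|^2 .
\]
Therefore $Q=(16K^2+|u|^2)\,y$ satisfies
\[
HQ=y\,H|u|^2+(16K^2+|u|^2)Hy-2\langle\nabla|u|^2,\nabla y\rangle\le-y^2+Cy^{3/2}\le C .
\]
By the maximum principle, $y\le Q\le\max_MQ(\cdot,0)+CT$.
\end{proof}

\subsection{Extension to the final time}

\begin{theorem}\label{extend}
If $(g,u)$ is admissible and $u$ and $Rm$ are bounded, then all covariant derivatives of $u$ and $Rm$ are bounded. Moreover, $(g,u)$ extends smoothly to $M\times[0,T]$, and $g(T)$ is a Riemannian metric.
\end{theorem}

\begin{proof}
By Lemmas \ref{prolong} and \ref{gradient}, the hypotheses pass from $u$ to $u'$. Hence $u',u'',\dots$ are all bounded, and these fields contain every $\nabla^ku$ and $\nabla^kRm$.

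Let $\mathcal B$ be the set of time-dependent tensors which are bounded together with each of their covariant derivatives. By \eqref{adm}, \eqref{comm}, and the chain rule, it contains $\p_tg$, $\p_tu$, and $\p_t\Gamma$. In particular the metrics $g(t)$ are uniformly equivalent to $g(0)$, so every member of $\mathcal B$ is bounded in $C^0(M,g(0))$, uniformly in $t$.

Suppose that every member of $\mathcal B$ is bounded in $C^k(M,g(0))$. Then so is $A=\Gamma(t)-\Gamma(0)=\int_0^t\p_t\Gamma$, and hence so is $\nabla_{g(0)}B=\nabla B+A*B$ for each $B\in\mathcal B$. By induction, the members of $\mathcal B$ are bounded in every $C^k(M,g(0))$.

Applying this to $\p_tg$ and $\p_tu$, we see that $(g,u)$ converges in $C^\infty(M)$ as $t\to T$. The limit $g(T)$ is positive definite by the uniform equivalence. Finally, \eqref{adm} expresses all time derivatives in terms of space derivatives, so the extension is smooth.
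\end{proof}

\section{Existence for the Dimensionally Reduced Flow}

We abbreviate \eqref{g}--\eqref{psi} as $\p_tw=\mathcal E(w)$, where $w=(f,g,\omega)$ and $\omega=(\beta,\Psi)$. The operator $\mathcal E$ commutes with orientation-preserving diffeomorphisms. If $\varphi_t$ is the flow of a time-dependent vector field $X$, then
\begin{equation}\label{pull}
\p_t(\varphi_t^*w)=\varphi_t^*(\p_tw+L_Xw).
\end{equation}

\subsection{Short-time existence}

We use the standard local existence theorem (see \cite[Ch.~15]{Ta} or \cite[Ch.~4]{To}). Consider a system for sections of a vector bundle over a compact manifold, given locally by
\[
\p_tw=A^{ij}(x,w,\p w)\,\p_i\p_jw+B(x,w,\p w),
\]
with coefficients that are smooth for $w$ in an open subset of the bundle. Suppose that at the smooth initial section, and for some bundle metric, $\langle A^{ij}\xi_i\xi_j\eta,\eta\rangle\ge c|\xi|^2|\eta|^2$ with $c>0$. Then there is a smooth solution for a short time.

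Let $V^k=g^{ij}\big(\Gamma^k_{ij}-\Gamma(g_0)^k_{ij}\big)$. By DeTurck's computation (\cite{D}, \cite[Ch.~5]{To}), the second-order part of $-2\ric+L_Vg$ is $g^{ij}\p_i\p_jg$. The second-order terms in the three components of $\mathcal E(w)+L_Vw$ are therefore
\[
g^{ij}\p_i\p_jf,\qquad
g^{ij}\p_i\p_jg+2a\,\p^2f,\qquad
g^{ij}\p_i\p_j\omega+\omega*\p^2f+\omega*\p^2g .
\]
So the symbol is $|\xi|^2I+N(\xi)$, where $N$ is strictly lower triangular with respect to the ordering $(f,g,\omega)$. Use $g_0$ to define the bundle metric $|\dot f|^2+\epsilon^2|\dot g|^2+\epsilon^4|\dot\omega|^2$, with $0<\epsilon\le1$. In this metric $\|N(\xi)\|\le C\epsilon|\xi|^2$ at the initial data. Thus for small $\epsilon$ the existence theorem applies to $\p_tw=\mathcal E(w)+L_Vw$.

By \eqref{pull}, the pull-back of the solution by the flow of $-V$ solves $\p_tw=\mathcal E(w)$ with the same initial data. We have also shown that the flow is weakly parabolic in the same sense as the Ricci flow: it becomes strictly parabolic after a Lie derivative is added. This proves part (b) of Theorem \ref{main}. \hfill$\Box$

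\subsection{Long-time existence}

Suppose that (c) fails. Then $T<\infty$, and both $Rm$ and $\phi=(f,\beta,\Psi)$ are bounded on $M\times[0,T)$.

Let $\varphi_t$ be the flow of $-a\nabla f$, and let $\bar w=\varphi_t^*w$. The same bounds hold for $\bar w$, and we omit the bars on its components. By \eqref{pull}, its equations are obtained by adding $-aL_{\nabla f}\bar w$ to \eqref{g}--\eqref{psi}. This cancels $2a\nabla^2f$ in \eqref{g} and $a|\nabla f|^2$ in \eqref{f}. With the Weitzenb\"ock formula, we get
\begin{equation}\label{gauged}
\begin{aligned}
\p_tg&=-2\ric+a\,df\otimes df+P(\phi),\\
Hf&=P(\phi),\\
H\omega&=Rm*\omega+\omega*\nabla df+df*\nabla\omega+dP(\phi),\\
H\,df&=Rm*df+dP(\phi).
\end{aligned}
\end{equation}
The last line is the differential of the second. Set
\[
u=(\phi,df).
\]
In the last three lines of \eqref{gauged}, every term on the right is affine in $(\nabla u,Rm)$, with coefficients that are smooth functions of $u$. Also $a\,df\otimes df+P(\phi)=P(u)$. Hence $(g,u)$ is admissible.

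\begin{lemma}\label{df}
The field $u$ is bounded.
\end{lemma}

\begin{proof}
As $\phi$ and $Rm$ are bounded, \eqref{gauged} gives
\[
|H\phi|\le C(1+|u|)(1+|\nabla u|),\qquad|H\,df|\le C(1+|u|+|\nabla u|).
\]
Using the bound on $\phi$ once more,
\begin{align*}
\langle u,Hu\rangle\le|\phi|\,|H\phi|+|u|\,|H\,df|
&\le C(1+|u|)(1+|u|+|\nabla u|)\\
&\le|\nabla u|^2+C(1+|u|^2).
\end{align*}
Since $a\,df\otimes df\ge0$, we have $\p_tg\ge-Cg$. So \eqref{norm} applies, and $H(1+|u|^2)\le C(1+|u|^2)$. The maximum principle concludes the proof.
\end{proof}

By Theorem \ref{extend}, $\bar w$ extends smoothly to $M\times[0,T]$. The inverse $\varphi_t^{-1}$ is the flow of the vector field $a\nabla f$ formed from $\bar w$, so it is smooth up to $t=T$ as well. Hence so is $w=(\varphi_t^{-1})^*\bar w$.

Now use (b) to restart the flow from $w(T)$. The two solutions join smoothly, because the equations determine all time derivatives at $t=T$ from $w(T)$. This contradicts the maximality of $T$, and the proof of Theorem \ref{main} is complete. \hfill$\Box$

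\subsection{The Euclidean flow}

To prove Theorem \ref{euclid}, note that $\p_t\,dF=-\Box_G\,dF$, so $F$ stays closed as in \S2.1. The argument of \S4.1, with $f$ omitted and $\omega=F$, gives short-time existence. Finally,
\[
\p_tG=-2\ric(G)+P(F),\qquad HF=Rm*F+dP(F),
\]
so $(G,F)$ is admissible. If $T<\infty$ and $|Rm|+|F|$ is bounded, Theorem \ref{extend} extends the solution to $t=T$, and it can be restarted there. \hfill$\Box$

\appendix

\section{Conventions and standard formulas}

For a $k$-form $\eta$ we set $|\eta|^2=\frac1{k!}\eta_{i_1\dots i_k}\eta^{i_1\dots i_k}$ and $\eta^2(X,Y)=\langle\iota_X\eta,\iota_Y\eta\rangle$. The factor $1/k!$ plays no role in the estimates. The Hodge star is defined by $\eta\wedge\star\zeta=\langle\eta,\zeta\rangle\,dvol$, and we write $\Box=dd^\dagger+d^\dagger d$ and $\Delta=g^{ij}\nabla_i\nabla_j$. The symbol $A*B$ denotes a universal linear combination of contractions of $A\otimes B$ with the metric, with indices permuted if necessary. On $k$-forms on a Riemannian $n$-manifold,
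\begin{gather*}
d^\dagger=(-1)^{n(k+1)+1}\star d\,\star,\qquad
d^\dagger(e^{cf}\eta)=e^{cf}(d^\dagger\eta-c\,\iota_{\nabla f}\eta),\\
-\Box\eta=\Delta\eta+Rm*\eta\qquad\text{(Weitzenb\"ock formula).}
\end{gather*}

The following identities hold for any family of metrics with $\p_tg=h$; see \cite[Ch.~2]{To}. First,
\begin{equation}\label{comm}
\begin{gathered}
\p_t\Gamma^k_{ij}=\tfrac12g^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij}),\\
[\p_t,\nabla]u=u*\nabla h,\qquad[\Delta,\nabla]u=u*\nabla Rm+Rm*\nabla u .
\end{gathered}
\end{equation}
Second, $\p_tRm=\mathcal L_g(h)$, where the linear operator $\mathcal L_g$ satisfies
\begin{equation}\label{curv}
\mathcal L_g(S)=g*\nabla^2S+Rm*S,\qquad\mathcal L_g(-2\ric)=\Delta Rm+Rm*Rm
\end{equation}
for every symmetric $2$-tensor $S$.

The maximum principle is used in two forms, for smooth functions $\theta$ on $M\times[0,T)$ with $M$ compact. If $H\theta\le C$, then $\theta\le\max_M\theta(\cdot,0)+Ct$. If $H\theta\le C\theta$, then $\theta\le e^{Ct}\max_M\theta(\cdot,0)$.

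\section{Comparison with the original statement}

We refer to the arXiv version of \cite{FGP}, in which our $g$ and $G$ are called $\hat g$ and $g$. To compare the equations, expand the exterior derivatives in \eqref{beta} and \eqref{psi}, and use $\iota_{\nabla f}\eta=(-1)^p\star(df\wedge\star\eta)$ for $\eta=\beta,\Psi$. Three differences remain.

\begin{enumerate}
\item In Theorem 1 of \cite{FGP}, the coefficient of $\beta^2$ in \eqref{g} is printed with $e^{(p+1)f}$ in place of $e^{-(p+1)f}$.

\item In the same theorem, the terms of \eqref{beta} containing $\Psi\wedge\Psi$ have the opposite sign.

\item No condition is imposed there when $p=0$.
\end{enumerate}

The first two are misprints. The computation in \S2 forces the form we have used, and this is also the form of the corresponding terms in \cite[\S4]{FGP}. They affect only the functions denoted by $P(\phi)$ in \eqref{gauged}, and so they have no bearing on the proofs of closedness, (b), and (c).

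For the third, let $M$ be the flat $10$-torus and $\nu=dx^0$, and take
\[
f_0=0,\qquad\beta_0=dx^1\wedge dx^2\wedge dx^3,\qquad\Psi_0=dx^4\wedge\beta_0 .
\]
By \eqref{mixed}, equation \eqref{G} requires $\p_tG_{04}=1$ at $t=0$. But $G_{04}=0$ for every metric of the form \eqref{ansatz}. So the condition in part (a) cannot be dropped.

\begin{thebibliography}{99}

\bibitem{Ch} G. Chen, \emph{Shi-type estimates and finite time singularities of flows of $G_2$ structures}, arXiv:1703.08526.

\bibitem{CJS} E. Cremmer, B. Julia, and J. Scherk, \emph{Supergravity theory in 11 dimensions}, Phys. Lett. B 76 (1978), 409--412.

\bibitem{D} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. 18 (1983), 157--162.

\bibitem{FFLMS} D. Fadel, U. Fowdar, E. Loubeau, A.J. Moreno, and H.N. S\'a Earp, \emph{Flows of geometric structures II}, arXiv:2607.23231.

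\bibitem{FGP} T. Fei, B. Guo, and D.H. Phong, \emph{Parabolic dimensional reductions of 11D supergravity}, arXiv:1806.00583; Anal. PDE 14 (2021), 1333--1361.

\bibitem{H} R.S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{K} B. Kotschwar, \emph{A short proof of backward uniqueness for some geometric evolution equations}, arXiv:1501.00946.

\bibitem{Li1} Y. Li, \emph{Generalized Ricci flow I: higher derivatives estimates for compact manifolds}, arXiv:0905.0045.

\bibitem{Li2} Y. Li, \emph{Curvature estimates on a parabolic flow of Fei-Guo-Phong}, arXiv:2210.16842.

\bibitem{L} B. List, \emph{Evolution of an extended Ricci flow system}, Comm. Anal. Geom. 16 (2008), 1007--1048.

\bibitem{LW} J.D. Lotay and Y. Wei, \emph{Laplacian flow for closed $G_2$ structures: Shi-type estimates, uniqueness and compactness}, Geom. Funct. Anal. 27 (2017), 165--233.

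\bibitem{M} R. M\"uller, \emph{Ricci flow coupled with harmonic map flow}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 101--142.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry}, Academic Press, 1983.

\bibitem{Ph} D.H. Phong, \emph{Geometric flows from unified string theories}, arXiv:2304.02533.

\bibitem{Sh} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem{Ta} M.E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{To} P. Topping, \emph{Lectures on the Ricci Flow}, London Math. Soc. Lecture Note Ser. 325, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
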